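\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Nonlinear Large Deviations: A Pointwise Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yan's theorem on the mean field approximation for
independent random variables with compact supports in Banach spaces. By
maximizing one function over a finite-dimensional simplex, we dominate the
Gibbs density at every point by finitely many exponential tilts, one for each
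element of a covering of the gradient. Integration then gives Yan's upper
bound with all of its smoothness terms removed. No minimax theorem, duality or
concentration estimate is used, and the convex hull of the gradients does not
have to be covered.
\end{abstract}

\section{Introduction}

When $\mu$ is a product measure and $f$ is linear, the measure proportional to
$e^{f}\mu$ is again a product, and $\log\int e^{f}\dd\mu$ is given exactly by
an optimization over product measures. Chatterjee and Dembo \cite{CD} showed
that on the hypercube this stays approximately true for nonlinear $f$, provided
that the values of $\nabla f$ can be covered by few small balls. Eldan \cite{E}
obtained a bound of this kind in terms of Gaussian width, by stochastic
calculus. Yan \cite{Y} carried the theorem of \cite{CD} over to products of
compactly supported measures on Banach spaces. The proofs in \cite{CD} and
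\cite{Y} compare a sample from the Gibbs measure with its vector of conditional
means. This takes several second moment estimates, and it leaves error terms
that involve the first two derivatives of $f$.

Two shorter approaches were found afterwards. Austin \cite{Aus} treats general
product spaces under a covering hypothesis on a discrete gradient, through a
structure theorem that rests on inequalities of Han and Marton. Closest to the
present paper is the work of Augeri \cite{A1}, who bounds $f$ pointwise on
$\R^n$ by the mean value theorem, the minimax theorem and Legendre duality. Her
bound has no smoothness terms, but it calls for a covering of the \emph{convex
hull} of the gradients. For this reason it does not contain the bound of
\cite{Y}, even on the hypercube (see Section \ref{ex-hull}). A related bound on
the hypercube, in terms of Rademacher width, is proved in \cite{A2}.

Here we prove the main theorem of \cite{Y} in its full generality and with a
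smaller error. We keep from \cite{A1} the plan of bounding $f$ pointwise. In
place of minimax and duality we use only the fact that, at a maximum, no
admissible direction has a positive derivative. This step is an elementary
version of the multidirectional mean value inequality of Clarke and Ledyaev
\cite{CL1,CL2}, which to our knowledge has not been applied to this problem
before. We prove the version we need in a few lines.

\subsection{The main result}\label{sec-main}

The setting is that of \cite{Y}. For $i\in[n]:=\{1,\ldots,n\}$, let $V_i$ be a
real Banach space, let $W_i\subset V_i$ be a compact convex set of diameter at
most $M$, and let $\mu_i$ be a Borel probability measure on $W_i$. Write $V$,
$W$ and $\mu$ for the respective products. Let $f:V\to\R$ be Fr\'echet
differentiable, with partial differentials $f_i(x)\in V_i^*$, so that
$f'(x)(r)=\sum_i f_i(x)(r_i)$. In the same way, a tuple $d=(d_1,\ldots,d_n)$
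with $d_i\in V_i^*$ acts on $V$ by $d(r):=\sum_i d_i(r_i)$. Fix $\epsilon>0$,
and let $\cD=\cD(\epsilon)$ be a finite set of such tuples with the property
that
\begin{equation}\label{cover}
\text{for each } y\in W \text{ some } d\in\cD \text{ satisfies }\quad
\sum_{i=1}^n\|f_i(y)-d_i\|^2\le \epsilon^2 n .
\end{equation}
Following \cite{Y}, we call $f$ twice Fr\'echet differentiable if, for all $i$
and $z\in V_i$, the function $x\mapsto f_i(x)(z)$ is also Fr\'echet
differentiable. Its $j$th partial differential is written $f_{ij}(x)(z,\cdot)$,
and $\|f_{ij}(x)\|$ is the supremum of $|f_{ij}(x)(z,r)|$ over
$\|z\|,\|r\|\le 1$.

Let $\cP$ be the set of product probability measures
$\nu=\nu_1\times\cdots\times\nu_n\ll\mu$. For $\nu\in\cP$, denote its mean by
$m(\nu)=(m(\nu_1),\ldots,m(\nu_n))\in W$, and its Kullback--Leibler divergence
from $\mu$ by
\[
H(\nu):=D(\nu\parallel\mu)=\int\log\frac{\mathrm d\nu}{\mathrm d\mu}\dd\nu
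=\sum_{i=1}^n D(\nu_i\parallel\mu_i).
\]
The mean field approximation to $\log\int_W e^f\dd\mu$ is
\[
\Phi:=\max_{\nu\in\cP}\{f(m(\nu))-H(\nu)\}.
\]
The maximum exists for the usual reason. The sets $\{\nu\in\cP:H(\nu)\le r\}$
are weakly compact, and $\nu\mapsto m(\nu)$ is continuous because the weak and
norm topologies of $V$ agree on the compact set $W$.

\begin{theorem}\label{main}
If $f$ is Fr\'echet differentiable and \eqref{cover} holds, then
\begin{equation}\label{upper}
\log\int_W e^{f}\dd\mu\le \Phi+Mn\epsilon+\log|\cD(\epsilon)|.
\end{equation}
If $f$ is twice Fr\'echet differentiable and $\|f_{ii}(x)\|\le c_{ii}$ for all
$x\in W$ and $i\in[n]$, then
\begin{equation}\label{lower}
\log\int_W e^{f}\dd\mu\ge \Phi-\frac{M^2}{2}\sum_{i=1}^n c_{ii}.
\end{equation}
\end{theorem}

Theorem \ref{main} contains \cite[Theorem 1]{Y}. That theorem assumes
\eqref{cover} together with bounds $|f|\le a$, $\|f_i\|\le b_i$ and
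$\|f_{ij}\|\le c_{ij}$ on $W$. Its conclusions are \eqref{lower} and
\begin{equation}\label{yan}
\log\int_W e^{f}\dd\mu\le \Phi+B_1+B_2+\log 2+\log|\cD(\epsilon)|,
\end{equation}
where
\begin{align*}
B_1&=4\Big(M^2\Big(a\sum_i c_{ii}+\sum_i b_i^2\Big)+M^3\sum_{i,j}b_ic_{ij}
+M^4\Big(a\sum_{i,j}c_{ij}^2+\sum_{i,j}b_ib_jc_{ij}\Big)\Big)^{1/2},\\
B_2&=4\Big(\sum_i b_i^2+\epsilon^2n\Big)^{1/2}
\Big(M^3\Big(\sum_i c_{ii}^2\Big)^{1/2}+M^2n^{1/2}\epsilon\Big)
+M^2\sum_i c_{ii}+Mn\epsilon .
\end{align*}
Since $B_1\ge0$ and $B_2\ge Mn\epsilon$, \eqref{upper} implies \eqref{yan}.

\subsection{Applications}

We record two complements. Neither is used in the proof of Theorem \ref{main}.

\subsubsection{Upper tails without smoothing}

In \cite{CD} and \cite{Y}, a tail probability is estimated by composing $f$ with
a smooth cutoff and bounding the resulting partition function. Our argument
applies to the tail directly. Put
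$\psi(s):=\inf\{H(\nu):\nu\in\cP,\ f(m(\nu))\ge s\}$, with
$\inf\emptyset=\infty$.

\begin{theorem}\label{tail}
If $f$ is Fr\'echet differentiable and \eqref{cover} holds, then for all
$t\in\R$ and $\eta>Mn\epsilon$,
\[
\mu(f\ge t)\le|\cD(\epsilon)|\,e^{-\psi(t-\eta)}.
\]
\end{theorem}

A similar estimate on $\R^n$, with a covering of a convex set containing the
gradients and an additional logarithmic error, appears in \cite{A1}.

\subsubsection{A gradient with a large convex hull}\label{ex-hull}

Augeri's bound \cite[Theorem 1.1]{A1} reads as follows. Let $\mu$ be a compactly
supported probability measure on $\R^n$, not concentrated on a hyperplane. Let
$K$ be the convex hull of its support, and $\Lambda^*$ the Legendre transform of
its logarithmic Laplace transform. If $f$ is continuously differentiable and
$\cN$ is a Euclidean $(\delta/\operatorname{diam}K)$-net of the convex hull of
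$\nabla f(K)$, then
\begin{equation}\label{augeri}
\log\int e^f\dd\mu\le\sup_y\{f(y)-\Lambda^*(y)\}+\delta+\log|\cN|.
\end{equation}
This also follows from \eqref{upper}: regard $\R^n$ as a single factor, and use
$D(\nu\parallel\mu)\ge\Lambda^*(m(\nu))$. On the hypercube the supremum in
\eqref{augeri} equals $\Phi$, so the three upper bounds differ only in their
error terms. The next result shows what the convex hull can cost.

\begin{theorem}\label{example}
Let $n\ge 8$ be a power of $8$, let $\mu$ be uniform on $\{-1,1\}^n$, and let
$W=[-1,1]^n$. There are a $C^2$ function $f$ and a covering $\cD(\epsilon)$ for
which the error term is $2+2\log n$ in \eqref{upper} and $O(n^{1/2})$ in
\eqref{yan}, while in \eqref{augeri} it is at least $n^{2/3}/8$ for every choice
of $\delta$ and $\cN$.
\end{theorem}

Section \ref{outline} describes the idea behind \eqref{upper} and its relation
to the earlier arguments. Section \ref{proof-main} contains the complete proof
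of Theorem \ref{main}, and Theorems \ref{tail} and \ref{example} are proved in
Section \ref{proof-app}.

\section{Proof Outline of Theorem \ref{main}}\label{outline}

The lower bound comes from Jensen's inequality and Taylor's theorem, so we
discuss only the upper bound.

\medskip
(1) Each $d\in\cD$ defines a probability density $\rho_d\propto e^{d}$ with
respect to $\mu$, and hence a product measure $\nu^d$ with some mean $p^d$.
These measures, and the identity \eqref{tilt} for their entropy, also appear in
\cite{Y}. Our aim is the inequality
\begin{equation}\label{pointwise}
e^{f(x)}\le e^{\Phi+Mn\epsilon}\max_{d\in\cD}\rho_d(x)
\qquad\text{for every } x\in W,
\end{equation}
which gives \eqref{upper} upon integration.

\medskip
(2) We move from $x$ to a convex combination of the points $p^d$, by shifting
weight from $x$ to these points. If $d$ approximates the gradient at the current
position, then a small shift to $p^d$ changes $f$ by nearly the amount that $d$
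predicts. Such a $d$ always exists, so we can go on until no weight is left on
$x$. Taking a maximizer makes this precise in one step.

In \cite{CD} and \cite{Y}, $x$ is compared with a single point $p^d$, selected by
the gradient at $x$. That comparison is shown to be accurate for $x$ typical
under the Gibbs measure, which is where the second moment estimates come in. In
\cite{A1} the comparison holds for every $x$, but the minimax theorem averages
the \emph{gradients}, so it produces a tilt by a point of their convex hull. We
average the \emph{means} and leave the finite family of tilts unchanged.

\medskip
(3) By convexity of the entropy, a convex combination of the $p^d$ is the mean
of a product measure whose entropy is at most the same combination of the
$H(\nu^d)$. This measure is a candidate in the definition of $\Phi$, and
\eqref{pointwise} follows.

\section{Proof of Theorem \ref{main}}\label{proof-main}

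\subsection{The lower bound part of Theorem \ref{main}}

We begin as in \cite{Y}, and then replace the coordinates by their means one at
a time, in the manner of Lindeberg.

\begin{proof}[Proof of \eqref{lower}]
Fix $\nu\in\cP$ with $H(\nu)<\infty$, and let $X\sim\nu$. By Jensen's
inequality,
\begin{equation}\label{jensen}
\log\int_W e^f\dd\mu
\ge\log\int_W \exp\Big(f-\log\frac{\mathrm d\nu}{\mathrm d\mu}\Big)\dd\nu
\ge\mathbb{E}f(X)-H(\nu).
\end{equation}
Write $m_i=m(\nu_i)$ and $Y^i=(X_1,\ldots,X_i,m_{i+1},\ldots,m_n)$, so that
$Y^0=m(\nu)$ and $Y^n=X$. The segment from $Y^{i-1}$ to $Y^i$ lies in $W$. When
it is parametrized by $[0,1]$, the second derivative of $f$ along it is
$f_{ii}(\cdot)(X_i-m_i,X_i-m_i)\ge-M^2c_{ii}$. Taylor's theorem therefore gives
\[
f(Y^i)-f(Y^{i-1})\ge f_i(Y^{i-1})(X_i-m_i)-\frac{M^2}{2}c_{ii}.
\]
Since $Y^{i-1}$ is independent of $X_i$, the linear term vanishes when we
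integrate over $X_i$. Integrating over the other coordinates and summing over
$i$, we obtain $\mathbb{E}f(X)\ge f(m(\nu))-\frac{M^2}{2}\sum_i c_{ii}$. Insert
this in \eqref{jensen} and maximize over $\nu$.
\end{proof}

\subsection{The upper bound part of Theorem \ref{main}}

\subsubsection{A mean value inequality}

The following proposition is the inequality of Clarke--Ledyaev type mentioned in
the introduction. Sums over $d$ always run over $\cD$.

\begin{proposition}\label{mvi}
Let $x$ and $p^d$, $d\in\cD$, be arbitrary points of $W$, and let
$\eta>Mn\epsilon$. Then there are weights $w_d\ge0$ with $\sum_d w_d=1$ such
that
\begin{equation}\label{mvi-eq}
f(x)\le f\Big(\sum_d w_d\,p^d\Big)+\sum_d w_d\,d(x-p^d)+\eta .
\end{equation}
\end{proposition}

\begin{proof}
For $w\in\R^{\cD}$ put
\[
y(w):=x+\sum_d w_d\,(p^d-x),\qquad
G(w):=f(y(w))+\sum_d w_d\big(d(x-p^d)+\eta\big).
\]
Let $w$ maximize the differentiable function $G$ over the compact simplex
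$\{w\ge0:\sum_d w_d\le1\}$. Then $y:=y(w)$ lies in $W$ by convexity. For the
element $d$ that \eqref{cover} provides at $y$, the Cauchy--Schwarz inequality
gives
\[
\frac{\partial G}{\partial w_d}(w)=\eta+\big(f'(y)-d\big)(p^d-x)
\ge\eta-M\sum_{i=1}^n\|f_i(y)-d_i\|\ge\eta-Mn\epsilon>0 .
\]
If the weights summed to less than $1$, we could raise this $w_d$ slightly and
increase $G$. Hence they sum to $1$, and the inequality $G(0)\le G(w)$ is
exactly \eqref{mvi-eq}.
\end{proof}

\subsubsection{Proof of (\ref{upper})}

\begin{proof}
For $d\in\cD$ let
\[
\rho_d(x):=\frac{e^{d(x)}}{\int_W e^{d(z)}\dd\mu(z)},\qquad
\nu^d:=\rho_d\,\mu\in\cP,\qquad p^d:=m(\nu^d).
\]
As $\log\rho_d$ is continuous and affine, we have
$H(\nu^d)=\int\log\rho_d\dd\nu^d=\log\rho_d(p^d)$, and so
\begin{equation}\label{tilt}
d(x-p^d)=\log\rho_d(x)-H(\nu^d).
\end{equation}
Fix $x\in W$ and $\eta>Mn\epsilon$, and take the weights of Proposition
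\ref{mvi}. Let $\nu\in\cP$ be the product of the measures
$\nu_i:=\sum_d w_d\,\nu^d_i$. The mean is linear and each
$D(\,\cdot\parallel\mu_i)$ is convex, so
\begin{equation}\label{mix}
m(\nu)=\sum_d w_d\,m(\nu^d),\qquad H(\nu)\le\sum_d w_d\,H(\nu^d).
\end{equation}
Substituting \eqref{tilt} and \eqref{mix} into \eqref{mvi-eq} yields
\[
f(x)\le f(m(\nu))-H(\nu)+\sum_d w_d\log\rho_d(x)+\eta
\le\Phi+\max_d\log\rho_d(x)+\eta .
\]
Letting $\eta\downarrow Mn\epsilon$, we get \eqref{pointwise}. Consequently
\[
\int_W e^f\dd\mu\le e^{\Phi+Mn\epsilon}\sum_d\int_W\rho_d\dd\mu
=e^{\Phi+Mn\epsilon}\,|\cD| .\qedhere
\]
\end{proof}

\begin{remark}
The weights depend on $x$, but they are absent from \eqref{pointwise}, so they
need not be chosen measurably.
\end{remark}

\section{Proofs of applications}\label{proof-app}

\subsection{Proof of Theorem \ref{tail}}

Proposition \ref{mvi} lets us cover the event by $|\cD|$ half-spaces. Covering a
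tail event by convex sets is the strategy of Cook and Dembo \cite{CoD}, and the
conditioning argument that we use for each half-space goes back to Csisz\'ar
\cite{Cs}.

\begin{proof}
We may assume that $\psi(t-\eta)>0$. Fix $0\le r<\psi(t-\eta)$ and let
\[
C:=\{m(\nu):\nu\in\cP,\ H(\nu)\le r\}.
\]
This set contains $m(\mu)$ and is compact, by the facts recalled in Section
\ref{sec-main}. It is convex, as one sees by mixing marginals as in \eqref{mix}.
By the choice of $r$, we have $f<t-\eta$ on $C$. Now take $p^d$ to be a
maximizer of $d$ on $C$. If $x\in W$ and $f(x)\ge t$, then \eqref{mvi-eq} forces
$\sum_d w_d\,d(x-p^d)>0$. Thus $x$ belongs to one of the sets
\[
A_d:=\{z\in W: d(z)>d(p^d)\},\qquad d\in\cD.
\]
Suppose that $\mu(A_d)>e^{-r}$ for some $d$. Let $\xi:=\mu(\,\cdot\mid A_d)$,
and let $\nu\in\cP$ be the product of the marginals of $\xi$. Then
\[
H(\nu)=D(\xi\parallel\mu)-D(\xi\parallel\nu)\le-\log\mu(A_d)<r,
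\]
so $m(\nu)\in C$. But $d(m(\nu))=\int d(z)\dd\xi(z)>d(p^d)$, contrary to the
choice of $p^d$. Therefore $\mu(f\ge t)\le\sum_d\mu(A_d)\le|\cD|e^{-r}$, and it
remains to let $r\uparrow\psi(t-\eta)$.
\end{proof}

\subsection{Proof of Theorem \ref{example}}

\begin{proof}
Let $u_1,\ldots,u_n\in\{-1,1\}^n$ be the pairwise orthogonal rows of a Hadamard
matrix, which exists because $n$ is a power of $2$. Set
\[
f(x):=n\sum_{j=1}^n h\Big(\frac{\langle u_j,x\rangle}{n}\Big),\qquad
h(s):=\frac43\Big(s-\frac12\Big)_+^3 .
\]
For $j\ne l$ we have $\|u_j+u_l\|_1=n$, so at each $x\in W$ at most one index
$j$ has $\langle u_j,x\rangle>n/2$. Since $h'$ maps $[-1,1]$ onto $[0,1]$, it
follows that
\[
\nabla f(W)=\{su_j: s\in[0,1],\ j\in[n]\},
\]
all of these values being taken on the segments from $0$ to the $u_j$. Hence
\eqref{cover} holds with $\epsilon=1/n$ and $\cD=\{(l/n)u_j: j,l\in[n]\}$. With
$M=2$, the error in \eqref{upper} is $2+2\log n$. We may also take $a=n$,
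$b_i=1$ and $c_{ij}=4/n$. This gives $B_1=O(n^{1/2})$ and $B_2=O(1)$, so the
error in \eqref{yan} is $O(n^{1/2})$.

For \eqref{augeri}, let $k:=n^{2/3}$. The convex hull of $\nabla f(W)$ contains
the points
\[
v_\sigma:=\frac1k\sum_{j=1}^k\sigma_ju_j,\qquad\sigma\in\{0,1\}^k .
\]
By Hoeffding's inequality, a Hamming ball of radius $k/4$ contains at most a
fraction $e^{-k/8}$ of $\{0,1\}^k$. We can therefore choose, greedily, at least
$e^{k/8}$ strings at pairwise Hamming distance at least $k/4$. The corresponding
points $v_\sigma$ are at pairwise Euclidean distance at least
$\frac12(n/k)^{1/2}=\frac12n^{1/6}$. Since $\operatorname{diam}K=2\sqrt n$, the
balls of the net $\cN$ have diameter $\delta/\sqrt n$. If $\delta<k/2$, this is
less than $\frac12n^{1/6}$, so each ball contains at most one of the chosen
points and $\log|\cN|\ge k/8$. In every case, then,
$\delta+\log|\cN|\ge k/8=n^{2/3}/8$.
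\end{proof}

\end{document}
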